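\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\title{More small limit cycles than coefficients at a Hopf point\\
in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The local form of Hilbert's sixteenth problem asks how many limit cycles can
bifurcate from one Hopf point of a polynomial vector field of degree $n$ in
$\R^d$. The usual constructions spend one coefficient on each cycle, which
raises the question whether the number of coefficients is an upper bound. We
show that it is not, in any dimension $d\ge3$. In $\R^3$ at least
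$n(n-1)(n-2)$ hyperbolic limit cycles bifurcate for even $n$, and in $\R^d$ at
least $(1-O(1/n))n^d$ bifurcate for all $n$. Asymptotically this is $(d-1)!$
times the number of coefficients. In degree two the cyclicity grows at least
exponentially with the dimension, even for strictly competitive
Lotka--Volterra systems: with $3k+2$ species, the positive equilibrium can be a
weak focus whose order and cyclicity both equal $(3^k-1)/2$. In all these
examples the center manifold is two-dimensional and attracting. The proofs use
no machine computation.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}
Consider a real polynomial differential system
\begin{equation}\label{eq:sys}
 \dot u=X(u),\qquad u\in\R^d,\qquad \deg X\le n,
\end{equation}
with a \emph{Hopf point} $u_*$, that is, an equilibrium whose linearization has
a simple pair of eigenvalues $\pm\mathrm{i}\omega$, $\omega>0$, and no other
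eigenvalue on the imaginary axis. For fields close to $X$, all periodic orbits
near $u_*$ lie on a two-dimensional center manifold \cite{Vanderbauwhede}. The
\emph{cyclicity} of $u_*$ in a family of systems \eqref{eq:sys} is the supremum
of the integers $N$ such that, for every neighborhood $U$ of $u_*$, the family
contains fields with coefficients arbitrarily close to those of $X$ and with
$N$ isolated periodic orbits in $U$. We write $M_d(n)$ for the supremum of the
cyclicities of all Hopf points in the full family \eqref{eq:sys}. This family
has $d\binom{n+d}{d}$ coefficients. A Hopf point is a \emph{weak focus of order
$m$} if the return map of a ray on the center manifold has the form
$\rho\mapsto\rho+c\rho^{2m+1}+O(\rho^{2m+2})$ with $c\ne0$.

Bautin \cite{Bautin} proved that $M_2(2)=3$, and Otrokov \cite{Otrokov} showed
that $M_2(n)$ grows at least quadratically. Most later lower bounds come from
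varying the focal quantities independently \cite{Christopher}, and expectations
about $M_d(n)$ rest on counting parameters. In the plane, where there are
$n^2+3n+2$ coefficients, Gin\'e \cite{Gine} conjectured the value $n^2+3n-7$.
Gin\'e, Gouveia and Torregrosa \cite{GGT} raised this by one, and Li, Tian and
Yu \cite{LTY13} recently found one further cycle for $n=3$. In $\R^3$,
quadratic examples with seven \cite{TianYu}, ten \cite{YuHan}, eleven
\cite{SST}, twelve \cite{GQ} and thirteen \cite{PQR} small cycles are known,
and S\'anchez-S\'anchez and Torregrosa \cite{SST} obtained $31$, $54$ and $92$
cycles in degrees $3$, $4$ and $5$. For arbitrary $n$ we know of no earlier
lower bound for $M_3(n)$ that grows faster than the quadratic bounds inherited
from the plane. As for growth in the dimension, Llibre and Zhang \cite{LZ}
obtained $2^{d-3}$ cycles from an equilibrium with eigenvalues
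$\pm\mathrm{i}\omega$ and $d-2$ zeros (see also \cite{BLV}). The center
manifold of such a zero-Hopf point is $d$-dimensional, so that result does not
bound $M_d(n)$.

We prove that $M_d(n)$ grows at least like $n^d$, and that for large $n$ it
exceeds the number of coefficients in every dimension $d\ge3$. A cycle is called
\emph{hyperbolic} if none of its $d-1$ nontrivial Floquet multipliers has
modulus one. Each cycle constructed below has $d-2$ multipliers inside the unit
circle, and it is attracting or of saddle type according to the remaining one.

\begin{theorem}[Growth of order $n^d$ in the degree]\label{thm:degree}
For $d\ge3$ and $n\ge3$ put
\[
 N_d(n)=\begin{cases}
 (n-1)(n-2)\,n^{d-2},& n\text{ even},\\[2pt]
 \frac12(n-1)(n-2)(2n-3)\,n^{d-3},& n\text{ odd}.
 \end{cases}
\]
Let $U$ be any neighborhood of the origin in $\R^d$. Arbitrarily close to the
linear system
\begin{equation}\label{eq:linear}
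 \dot x=-y,\qquad \dot y=x,\qquad \dot w_j=-w_j\quad(1\le j\le d-2)
\end{equation}
there are systems of degree at most $n$ with $N_d(n)$ distinct hyperbolic limit
cycles in $U$, at least half of which are attracting. In particular,
$M_d(n)\ge N_d(n)$.
\end{theorem}

\begin{table}[tbp]
\centering\small
\caption{Lower bounds for $M_3(n)$. The entries for $n\le5$ are from
\cite{PQR,SST}; the others are given by Theorem~\ref{thm:degree}.}
\label{tab:three}
\begin{tabular}{@{}lrrrrrrrrrr@{}}
\toprule
Degree $n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 10 & 14 & 20\\
\midrule
Small limit cycles & 13 & 31 & 54 & 92 & 120 & 165 & 336 & 720 & 2184 & 6840\\
Coefficients & 30 & 60 & 105 & 168 & 252 & 360 & 495 & 858 & 2040 & 5313\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:three} lists some values for $d=3$. Our second result concerns a
much smaller family, the strictly competitive Lotka--Volterra systems
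\begin{equation}\label{eq:lv}
 \dot x_i=x_i\sum_{j=1}^d a_{ij}(1-x_j),\qquad 1\le i\le d,\qquad a_{ij}>0,
\end{equation}
with positive equilibrium $\mathbf 1=(1,\dots,1)$. For three species, Hofbauer
and So \cite{HofbauerSo} found two limit cycles, and Yu, Han and Xiao
\cite{YHX} found four small ones. Wang, Shao and Dai \cite{WSD} and Li, Tian
and Yu \cite{LTY9} have now reached local cyclicity eight, which is the number
of entries of $A=(a_{ij})$ up to scaling. With more species, the cyclicity can be
exponentially larger than the number of entries.

\begin{theorem}[Exponential growth in the number of species]\label{thm:lv}
Let $d\ge5$, $k=\lfloor(d-2)/3\rfloor$ and $m=(3^k-1)/2$. There is a
$d\times d$ matrix $A_*$ with positive rational entries such that the following
hold.
\begin{enumerate}
\item[\textup{(a)}] For $A=A_*$, the equilibrium $\mathbf 1$ of \eqref{eq:lv}
is a weak focus of order $m$, and its $d-2$ noncritical eigenvalues are real
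and negative.
\item[\textup{(b)}] Its cyclicity in the family \eqref{eq:lv} is exactly $m$.
More precisely, there is a polynomial curve of matrices $A_\delta$ with
$A_0=A_*$ such that, for all small $\delta>0$, the system with matrix
$A_\delta$ has $m$ hyperbolic limit cycles within distance $O(\delta)$ of
$\mathbf 1$. Attracting and saddle cycles alternate.
\end{enumerate}
\end{theorem}

\section{Persistence, composition of zeros, and Lotka--Volterra cascades}
\label{sec:method}

An argument that prescribes $N$ focal quantities independently needs $N$
parameters, so it cannot give either theorem. We arrange instead that the
leading part of the displacement is built from compositions. Under composition,
numbers of zeros multiply, while numbers of coefficients only add. This
principle underlies the planar constructions of Christopher and Lloyd \cite{CL}
and Lundberg \cite{Lundberg}. Here the stable variables carry out the
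compositions, so that the degree of the field does not increase.
Section~\ref{sec:tools} records three standard facts in the form needed.
Section~\ref{sec:degree} composes $d-1$ polynomials with an angular integral
that has about $2n$ small zeros. Section~\ref{sec:lv} builds iterates of the
cubic Chebyshev polynomial from groups of three species.

\subsection{Persistence of cycles and the order of a focus}\label{sec:tools}

\paragraph{Simple zeros give hyperbolic cycles.}
We use the following version of the Malkin--Roseau criterion (compare
\cite{BFL}). Let the vector fields $X_\delta,Y_\delta$ and the function
$H_\delta$ be jointly smooth in the point and in a parameter $\delta$ near $0$,
and let $H_\delta$ be a first integral of $X_\delta$. Let
$\Gamma\subset\{H_0=h_*\}$ be a periodic orbit of $X_0$ on which $dH_0\ne0$.
Assume that its $d-2$ nontrivial multipliers within this level set have modulus
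less than one. Then $\Gamma$ belongs to a smooth family of periodic orbits
$\Gamma_h\subset\{H_0=h\}$ of $X_0$, and we put
\begin{equation}\label{eq:melnikov}
 I(h)=\oint_{\Gamma_h}dH_0(Y_0)\,dt .
\end{equation}
\emph{If $h_*$ is a simple zero of $I$, then for all small
$(\delta,\varepsilon)$ with $\varepsilon\ne0$ the field
$X_\delta+\varepsilon Y_\delta$ has a hyperbolic cycle, which tends to $\Gamma$
as $(\delta,\varepsilon)\to0$. It has $d-2$ multipliers inside the unit circle,
and the remaining one is}
\begin{equation}\label{eq:multiplier}
 \mu=1+\varepsilon\bigl(I'(h_*)+o(1)\bigr).
\end{equation}

To see this, take coordinates $(h,v)\in\R\times\R^{d-2}$ with $h=H_\delta$ on a
section transverse to $\Gamma$. The return map has the form
\[
 \Pi(h,v)=\bigl(h+\varepsilon G(h,v,\delta,\varepsilon),\,
 V(h,v,\delta,\varepsilon)\bigr),
\]
where $G$ is the integral of $dH_\delta(Y_\delta)$ along the orbit up to its
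return. Since $\Id-V_v$ is invertible, the equation $V=v$ has a smooth solution
$v(h,\delta,\varepsilon)$. Substituting it in $G$ gives a smooth function
$g(h,\delta,\varepsilon)$ with $g(h,0,0)=I(h)$. The simple zero $h_*$ continues
to a zero of $g$, and hence to a fixed point of $\Pi$. At this point the Schur
complement formula gives
\[
 \det(\Id-D\Pi)=-\varepsilon\,g_h\det(\Id-V_v).
\]
For $\delta=\varepsilon=0$, the spectrum of $D\Pi$ consists of $1$ and the
eigenvalues of $V_v$. Therefore one simple real eigenvalue $\mu$ stays near
$1$, and the others, $\mu_1,\dots,\mu_{d-2}$, stay inside the unit circle, with
$\prod_j(1-\mu_j)/\det(\Id-V_v)\to1$. This proves \eqref{eq:multiplier}. In our
applications $h=r^2/2$ with $r>0$, and we regard $I$ as a function of $r$.

\paragraph{Leading terms on a center manifold.}
For $\lambda>0$, let $E_\lambda=\lambda(\lambda+\partial_\theta)^{-1}$ act on
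trigonometric polynomials, so that
\[
 E_\lambda e^{\mathrm{i}l\theta}
 =\frac{\lambda}{\lambda+\mathrm{i}l}\,e^{\mathrm{i}l\theta}.
\]
Center manifolds may be taken of any prescribed finite smoothness
\cite{Vanderbauwhede}. Suppose that one is a graph over a plane with polar
coordinates $(\rho,\theta)$, and that the linear part of the reduced field is
the rotation $\partial_\theta$. If $v$ is a $C^{l+1}$ function on it and $\phi$
is a homogeneous polynomial of degree $l$ on the plane, then
\begin{equation}\label{eq:leading}
 \dot v=-\lambda\bigl(1+O(\rho)\bigr)v+\lambda\phi+O(\rho^{l+1})
 \quad\Longrightarrow\quad v=E_\lambda\phi+O(\rho^{l+1}).
\end{equation}
Indeed, suppose that $v=v_i+O(\rho^{i+1})$ with $v_i$ homogeneous of degree
$i\le l$. Then $\dot v=\partial_\theta v_i+O(\rho^{i+1})$, so
$(\lambda+\partial_\theta)v_i$ equals $0$ if $i<l$ and $\lambda\phi$ if $i=l$.
As $\lambda+\partial_\theta$ is invertible, induction from $i=0$ gives
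\eqref{eq:leading}.

\paragraph{The order bounds the cyclicity.}
\emph{A weak focus of order $m$ has cyclicity at most $m$ in the family
\eqref{eq:sys}.} This is the classical argument by Rolle's theorem
\cite{Roussarie}. It is written out for center manifolds in
\cite[Section~2.1]{WSD}, and the ambient dimension plays no role. Translate the
perturbed equilibrium to the origin and pass to a sufficiently smooth
parameter-dependent center manifold. On a line through the equilibrium, the
displacement after one full turn is a $C^{2m+2}$ function of the signed
coordinate and the parameters. Its derivative of order $2m+1$ is nonzero at the
focus, and hence on a fixed interval for all nearby fields. The displacement
therefore has at most $2m+1$ zeros there. The equilibrium accounts for one of
them and each small periodic orbit for two.

\subsection{Polynomial cascades and a variable angular speed}\label{sec:degree}

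We repeatedly use the following consequence of the inverse function theorem.
\begin{itemize}
\item[$(*)$] If a smooth function $f$ on an open interval has at least $L$
simple zeros, then there is $\alpha>0$ such that each value in
$(-\alpha,\alpha)$ is taken at $L$ points where $f'\ne0$. Consequently, if $F$
is smooth and has $K$ simple zeros in $(-\alpha,\alpha)$, then $F\circ f$ has
at least $KL$ simple zeros.
\end{itemize}

\paragraph{The stable variables.}
Fix $0<\eta<1/2$. We choose successively polynomials $g_1,\dots,g_{d-2},a$ with
\[
 \deg g_1=\lfloor n/2\rfloor,\qquad \deg g_j=n\quad(2\le j\le d-2),\qquad
 \deg a=n-2.
\]
Each has leading coefficient $\eta$ and only simple real roots, all in
$(-\eta,\eta)$. Each therefore maps $[-\eta,\eta]$ into itself and has
coefficients $O(\eta)$. Put
\[
 G_1(r)=g_1(r^2),\qquad G_j=g_j\circ G_{j-1},\qquad
 f(r)=r\,a\bigl(G_{d-2}(r)\bigr),\qquad 0<r<\eta.
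\]
We place the roots of $g_1$ in $(0,\eta^2)$. The roots of each later polynomial
are placed so close to $0$ that $(*)$ applies to its composition with the
function already constructed. Then $|f|\le\eta^2$, and $f$ has at least
\begin{equation}\label{eq:L}
 L=(n-2)\lfloor n/2\rfloor\,n^{d-3}
\end{equation}
simple zeros in $(0,\eta)$. Let $\alpha\in(0,1)$ be given by $(*)$ for $f$.

\paragraph{An angular integral with many small zeros.}
Set $K=n-2+2\lfloor n/2\rfloor$, so that $KL=N_d(n)$. For a real polynomial $C$
define
\[
 F_C(\xi)=\int_0^{2\pi}\frac{C(\cos\theta)\sin^2\theta}{(1-\xi\cos\theta)^2}
 \,d\theta
 =\sum_{j\ge0}(j+1)\xi^j\int_0^{2\pi}C(\cos\theta)\cos^j\theta\,
 \sin^2\theta\,d\theta,\qquad |\xi|<1.
\]
We claim that there is a polynomial $C$ of degree $K$, with the parity of $K$
and with only real roots, such that $F_C$ has $K$ simple zeros in
$(-\alpha,\alpha)$.

Let $U_l$ be the Chebyshev polynomial of the second kind, defined by
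$U_l(\cos\theta)\sin\theta=\sin(l+1)\theta$. It has the parity of $l$, and it
is orthogonal to all polynomials of lower degree for the measure
$\sin^2\theta\,d\theta$. Hence $F_{U_l}(\xi)=\gamma_l\xi^l+O(\xi^{l+1})$ with
$\gamma_l>0$. Choose a monic polynomial $p(t)=\sum_{l=0}^Kp_lt^l$ with the
parity of $K$ and with $K$ distinct real roots, and put
\[
 C_\tau=\sum_{l=0}^K\frac{p_l\,\tau^{K-l}}{\gamma_l}\,U_l .
\]
As $\tau\downarrow0$, we have $\tau^{-K}F_{C_\tau}(\tau t)\to p(t)$ in $C^1$ on
compact sets. So $F_{C_\tau}$ has $K$ simple zeros of size $O(\tau)$. Also
$C_\tau\to U_K/\gamma_K$, whose $K$ roots are real and simple. Thus
$C=C_\tau$ has the claimed properties for small $\tau$.

Write $(x,y)=(r\cos\theta,r\sin\theta)$, and let $\iota\in\{0,1\}$ be the
common parity of $n$ and $K$. The roots of $C$ are real and symmetric about
$0$, so
\[
 r^KC(\cos\theta)=c_0\,x^{\iota}\prod_{i=1}^{(K-\iota)/2}
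 \bigl(x^2-c_i^2(x^2+y^2)\bigr)
\]
with real constants $c_i$. Let $\Phi$ be the product of $\lfloor n/2\rfloor$ of
the quadratic factors, and let $\Psi$ be the product of all remaining factors.
Both are real polynomials that are even in $y$, and
\begin{equation}\label{eq:factor}
 \Phi\Psi=r^KC(\cos\theta),\qquad \deg\Phi\le n,\qquad \deg\Psi=n-2 .
\end{equation}

\paragraph{The vector field.}
Consider the system
\begin{equation}\label{eq:field}
 \begin{aligned}
 \dot x&=-yQ,&\qquad \dot w_1&=-w_1+g_1(x^2+y^2),\\
 \dot y&=xQ+\varepsilon\Phi(x,y),&\qquad
 \dot w_j&=-w_j+g_j(w_{j-1})\quad(2\le j\le d-2),
 \end{aligned}
\end{equation}
where
\[
 Q=1-x\,a(w_{d-2})-\kappa\,y\Psi(x,y).
\]
Since $\deg Q\le n-1$, this system has degree at most $n$. Circular centers
with a nonconstant speed factor were studied by Gasull, Prohens and Torregrosa
\cite{GPT}, and Lundberg \cite[Example~2]{Lundberg} multiplies zeros by making
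the pole of the resulting integral oscillate with the energy. In
\eqref{eq:field} the pole is moved by the last stable variable. The
factorization \eqref{eq:factor} lets the speed and the perturbation share a
polynomial whose degree is close to $2n$.

For $\varepsilon=0$, the function $H=r^2/2$ is a first integral and
$\dot\theta=Q$. For small $\kappa$ we have $Q>0$ on the circles
\[
 \Gamma_r=\{x^2+y^2=r^2,\ w_j=G_j(r)\text{ for all }j\},\qquad 0<r<\eta,
\]
so these are periodic orbits. On a level set of $H$, the equations for $w$ are
autonomous and triangular, and their linearization has diagonal entries $-1$.
All $d-2$ multipliers of $\Gamma_r$ in the level set therefore equal $e^{-T}$,
where $T$ is the period. The integral \eqref{eq:melnikov} is
\[
 I_\kappa(r)=\int_0^{2\pi}
 \frac{y\Phi}{1-f(r)\cos\theta-\kappa\,y\Psi}\,d\theta .
\]
For $\kappa=0$ the integrand is odd in $\theta$, so $I_0\equiv0$. Hence
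$I_\kappa/\kappa$ extends smoothly to $\kappa=0$, and by \eqref{eq:factor} its
value there is
\begin{equation}\label{eq:composition}
 \int_0^{2\pi}\frac{y^2\Phi\Psi}{(1-f(r)\cos\theta)^2}\,d\theta
 =r^{K+2}F_C\bigl(f(r)\bigr).
\end{equation}
By $(*)$ and \eqref{eq:L}, the function \eqref{eq:composition} has at least
$KL=N_d(n)$ simple zeros in $(0,\eta)$. So does $I_\kappa$ for small
$\kappa\ne0$.

Fix such a $\kappa$ and apply the criterion of Section~\ref{sec:tools}, with no
dependence on $\delta$. For small $\varepsilon\ne0$ it gives $N_d(n)$
hyperbolic cycles near distinct circles $\Gamma_r$. By \eqref{eq:multiplier},
one of the two signs of $\varepsilon$ makes at least half of them attracting.
We may take $\kappa$ and $\varepsilon$ so small that the coefficients of
$\kappa\Psi$ and $\varepsilon\Phi$ have modulus at most $\eta$. Then the
coefficients of \eqref{eq:field} differ from those of \eqref{eq:linear} by
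$O(\eta)$, and the cycles lie within $O(\eta)$ of the origin, with constants
depending only on $n$ and $d$. Since $\eta$ is arbitrary, this proves
Theorem~\ref{thm:degree}.

\subsection{Chebyshev iteration in Lotka--Volterra systems}\label{sec:lv}

The preceding cascade is not available in \eqref{eq:lv}, where the equations
for a positive equilibrium are linear. We therefore compose oscillating signals
instead of constant ones. We first work with systems
\begin{equation}\label{eq:glv}
 \dot y_i=y_i\sum_j b_{ij}(y_j-1),\qquad y_i>0,
\end{equation}
whose coefficients may have either sign, and impose competition at the end.

\paragraph{The cascade.}
Take $3k+1$ species and write their abundances as
\[
 e^{z},\qquad\text{and}\qquad e^{s_j},\quad e^{p_j-s_j},\quad
 e^{2s_j+p_j+q_j}\qquad(1\le j\le k).
\]
The variables $z,s_j,p_j,q_j$ are linear coordinates on the space of the
logarithms $\log y_i$. A system in these coordinates has the form
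\eqref{eq:glv} exactly when its right-hand sides are linear combinations of the
functions $y_i-1$. Three such combinations are
\[
 S_j=e^{s_j}-1,\qquad P_j=e^{s_j}+e^{p_j-s_j}-2,\qquad
 R_j=e^{2s_j+p_j+q_j}-1-2S_j-P_j .
\]
Give $s_j,p_j,q_j$ the weights $1,2,3$, and write $O_l$ for terms of weight at
least $l$. Expanding the exponentials gives
\begin{equation}\label{eq:weights}
 S_j=s_j+O_2,\qquad P_j=p_j+s_j^2-s_jp_j+O_4,\qquad
 R_j=q_j+3s_jp_j+s_j^3+O_4 .
\end{equation}
For $\Lambda>0$ and $\beta\in\R^k$, put $W_j=-2R_j-3\beta_jS_j$ and consider
\begin{equation}\label{eq:cascade}
 \begin{aligned}
 \dot s_1&=-(e^z-1)+W_k,\qquad \dot z=S_1,\\
 \dot p_j&=-\Lambda P_j,\qquad \dot q_j=-\Lambda^{-1}R_j&&(1\le j\le k),\\
 \dot s_{j+1}&=-\Lambda(S_{j+1}-W_j)&&(1\le j<k).
 \end{aligned}
\end{equation}
This is a system \eqref{eq:glv} whose matrix is affine in $\beta$. For
$\beta=0$ its linearization at the origin is
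\[
 \dot s_1=-z-2q_k,\quad \dot z=s_1,\quad \dot p_j=-\Lambda p_j,\quad
 \dot q_j=-\Lambda^{-1}q_j,\quad \dot s_{j+1}=-\Lambda(s_{j+1}+2q_j).
\]
The origin is thus a Hopf point whose center eigenspace is the $(s_1,z)$-plane.
Its other eigenvalues are $-\Lambda$ and $-\Lambda^{-1}$.

\paragraph{Rescaling.}
Let $\delta_j=\delta^{3^{j-1}}$ for $1\le j\le k+1$, so that
$\delta_{j+1}=\delta_j^3$. For $\nu\in\{0,1\}$ set
\[
 \beta_j=\nu\delta_j^2,\qquad z=\delta\tilde z,\qquad s_j=\delta_j\tilde s_j,
 \qquad p_j=\delta_j^2\tilde p_j,\qquad q_j=\delta_j^3\tilde q_j .
\]
The value $\nu=1$ will give the cycles, and $\nu=0$ the order of the focus. By
\eqref{eq:weights}, the functions $S_j/\delta_j$, $P_j/\delta_j^2$ and
$R_j/\delta_j^3$ extend analytically to $\delta=0$. So does
$W_j/\delta_{j+1}$, with limit
\[
 \tilde W_j=-2(\tilde q_j+3\tilde s_j\tilde p_j+\tilde s_j^3)-3\nu\tilde s_j .
\]
In the new variables, \eqref{eq:cascade} takes the form
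$X_\delta+\varepsilon Y_\delta$, where
\[
 \varepsilon=\delta_{k+1}/\delta=\delta^{2m},\qquad
 Y_\delta=(W_k/\delta_{k+1})\,\partial/\partial\tilde s_1 ,
\]
and $X_\delta$ is obtained by deleting $W_k$ from the first equation. The field
$X_\delta$ has the first integral $H_\delta=\delta^{-2}H$, where
\[
 H=e^{s_1}-s_1+e^z-z-2 .
\]
All of $X_\delta$, $Y_\delta$ and $H_\delta$ are analytic at $\delta=0$. There
$H_0=(\tilde s_1^2+\tilde z^2)/2$, and $X_0$ is
\begin{equation}\label{eq:limit}
 \begin{gathered}
 \dot{\tilde s}_1=-\tilde z,\qquad \dot{\tilde z}=\tilde s_1,\qquad
 \dot{\tilde p}_j=-\Lambda(\tilde p_j+\tilde s_j^2),\\
 \dot{\tilde q}_j=-\Lambda^{-1}(\tilde q_j+3\tilde s_j\tilde p_j+\tilde s_j^3),
 \qquad \dot{\tilde s}_{j+1}=-\Lambda(\tilde s_{j+1}-\tilde W_j).
 \end{gathered}
\end{equation}
Put $(\tilde s_1,\tilde z)=(r\cos\theta,r\sin\theta)$, so that $\dot\theta=1$.
In the order $\tilde p_1,\tilde q_1,\tilde s_2,\tilde p_2,\dots$, each remaining
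equation is a stable scalar linear equation forced by the earlier variables.
For every $r>0$ there is therefore a unique periodic orbit of \eqref{eq:limit},
of period $2\pi$. Its multipliers in the level set of $H_0$ are
$e^{-2\pi\Lambda}$ and $e^{-2\pi/\Lambda}$. Along it,
\begin{equation}\label{eq:recursion}
 \tilde p_j=-E_\Lambda(\tilde s_j^2),\qquad
 \tilde q_j=-E_{1/\Lambda}(3\tilde s_j\tilde p_j+\tilde s_j^3),\qquad
 \tilde s_{j+1}=E_\Lambda\tilde W_j,
\end{equation}
and consequently
\begin{equation}\label{eq:output}
 \tilde W_j=2(\Id-E_{1/\Lambda})
 \bigl(3\tilde s_jE_\Lambda(\tilde s_j^2)-\tilde s_j^3\bigr)-3\nu\tilde s_j .
\end{equation}
The integral \eqref{eq:melnikov} becomes
\[
 I_{\Lambda,\nu}(r)=\int_0^{2\pi}r\cos\theta\;\tilde W_k(r,\theta)\,d\theta .
\]

\paragraph{The Chebyshev limit.}
By induction, $\tilde s_j$ and $\tilde W_j$ are odd polynomials in
$(r\cos\theta,r\sin\theta)$ of degrees at most $3^{j-1}$ and $3^j$. For $\nu=0$
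they are homogeneous of these degrees. In particular, $E_{1/\Lambda}$ acts in
\eqref{eq:output} only on odd harmonics. As $\Lambda\to\infty$, the operator
$E_\Lambda$ tends to the identity on each harmonic, and $E_{1/\Lambda}$ tends
to zero on each nonconstant harmonic. The map $\tilde s_j\mapsto\tilde W_j$
therefore tends to $s\mapsto4s^3-3\nu s$, which for $\nu=1$ is the Chebyshev
polynomial $T_3$. Its $k$th iterate is $T_{3^k}=T_{2m+1}$. Thus,
coefficient by coefficient,
\[
 \tilde W_k\longrightarrow T_{2m+1}(r\cos\theta)\quad(\nu=1),\qquad
 \tilde W_k\longrightarrow4^m(r\cos\theta)^{2m+1}\quad(\nu=0).
\]
With $(a)_l$ denoting the rising factorial, we have the classical formulas
\[
 T_{2m+1}(t)=(-1)^m(2m+1)\sum_{l=0}^m
 \frac{(-m)_l(m+1)_l}{(3/2)_l\,l!}\,t^{2l+1},\qquad
 \int_0^{2\pi}\cos^{2l+2}\theta\,d\theta=\frac{\pi(3/2)_l}{(l+1)!}.
\]
Writing $v=r^2$, we obtain
\begin{align*}
 \lim_{\Lambda\to\infty}I_{\Lambda,1}(r)
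 &=(-1)^m(2m+1)\pi\sum_{l=0}^m\frac{(-m)_l(m+1)_l}{l!\,(l+1)!}\,v^{l+1}\\
 &=\frac{(-1)^m(2m+1)\pi}{m!}\,\frac{d^{m-1}}{dv^{m-1}}\bigl[v^m(1-v)^m\bigr].
\end{align*}
The last polynomial has degree $m+1$. It vanishes at $0$, at $1$ and, by
Rolle's theorem, at $m-1$ distinct points of $(0,1)$. So it has exactly $m$
positive zeros, all simple. Each $I_{\Lambda,1}$ is a polynomial in $v$ of
degree at most $m+1$ that vanishes at $0$. We may therefore fix an integer
$\Lambda$ so large that
\begin{equation}\label{eq:choice}
 I_{\Lambda,1}\text{ has exactly $m$ positive zeros, all simple},\qquad
 I_{\Lambda,0}(r)=c\,r^{2m+2}\text{ with }c>0 .
\end{equation}
From now on $\Lambda$ does not vary.

\paragraph{The cycles and the order of the focus.}
Apply the criterion of Section~\ref{sec:tools} with $\nu=1$ and
$\varepsilon=\delta^{2m}$. For all small $\delta>0$, system \eqref{eq:cascade}
with $\beta_j=\delta_j^2$ has $m$ distinct hyperbolic cycles within $O(\delta)$
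of the origin. The derivative of $I_{\Lambda,1}$ has opposite signs at
consecutive zeros, so by \eqref{eq:multiplier} attracting and saddle cycles
alternate.

Now let $\beta=0$, and write a sufficiently smooth center manifold as a graph
over $(s_1,z)=(\rho\cos\theta,\rho\sin\theta)$. The linear part of the reduced
field is $\partial_\theta$. Put $l_j=3^{j-1}$, and let tildes denote the
homogeneous polynomials \eqref{eq:recursion}--\eqref{eq:output} with $\nu=0$
and $r=\rho$. Suppose that $s_j=\tilde s_j+O(\rho^{l_j+1})$ on the center
manifold, as is true for $j=1$. By \eqref{eq:weights},
\[
 P_j=(1+O(\rho))p_j+\tilde s_j^2+O(\rho^{2l_j+1}),
\]
so \eqref{eq:leading} gives $p_j=\tilde p_j+O(\rho^{2l_j+1})$. Next,
\[
 R_j=(1+O(\rho))q_j+3\tilde s_j\tilde p_j+\tilde s_j^3+O(\rho^{3l_j+1}),
\]
so \eqref{eq:leading} gives $q_j=\tilde q_j+O(\rho^{3l_j+1})$, and hence
$W_j=\tilde W_j+O(\rho^{3l_j+1})$. If $j<k$, a third application, with
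$S_{j+1}=(1+O(\rho))s_{j+1}$, gives the induction hypothesis for $j+1$. It
follows that
\[
 \dot H=S_1W_k=\rho\cos\theta\;\tilde W_k(\rho,\theta)+O(\rho^{2m+3}).
\]
During one turn starting at $(\rho,0)$, the radius is $\rho+O(\rho^2)$ and
$\dot\theta=1+O(\rho)$. By \eqref{eq:choice}, the value of $H$ changes by
$c\rho^{2m+2}+O(\rho^{2m+3})$. On the ray $\theta=0$ we have
$dH/d\rho=\rho+O(\rho^2)$, so the return map is
$\rho\mapsto\rho+c\rho^{2m+1}+O(\rho^{2m+2})$. The origin is therefore a weak
focus of order $m$.

\paragraph{Passage to strict competition.}
Append $d-3k-2$ uncoupled species $\dot y_i=y_i(1-y_i)$. They contribute only
eigenvalues $-1$ and multipliers in $(0,1)$. We now have a system
\eqref{eq:glv} with $d-1$ species, to which we apply the projective
correspondence of Coste, Peyraud and Coullet \cite{CPC} and Hofbauer
\cite{Hofbauer}. Extend $(b_{ij})$ to a $d\times d$ matrix with zero row sums
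by setting
\[
 b_{id}=-\sum_{j<d}b_{ij}\quad(i<d),\qquad b_{dj}=0\quad(1\le j\le d).
\]
Choose a positive integer $B$ larger than all these entries for all
$\beta\in[0,1]^k$, and put $a_{ij}=B-b_{ij}>0$. In \eqref{eq:lv}, introduce the
coordinates $y_i=x_i/x_d$ for $i<d$ and the time $d\tau=x_d\,dt$. Since
\[
 \frac{d}{dt}\log y_i=\sum_{j=1}^d b_{ij}(x_j-1)=\sum_{j=1}^d b_{ij}x_j
 =x_d\sum_{j<d}b_{ij}(y_j-1),
\]
the system becomes
\begin{equation}\label{eq:skew}
 \frac{dy_i}{d\tau}=y_i\sum_{j<d}b_{ij}(y_j-1),\qquad
 \frac{dx_d}{d\tau}=B\Bigl(d-x_d\Bigl(1+\sum_{j<d}y_j\Bigr)\Bigr).
\end{equation}
The change of time preserves orbits and return maps, and it preserves the
linearization at $\mathbf 1$. The last equation in \eqref{eq:skew} is linear
and contracting in $x_d$, with positive forcing. Each periodic orbit of the
first $d-1$ equations thus lifts to a unique positive periodic orbit, with one
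additional multiplier in $(0,1)$. On the lift, $x_d$ lies between the extreme
values of $d/(1+\sum_{j<d}y_j)$. The $m$ cycles found above therefore lift to
cycles of the same stability type within $O(\delta)$ of $\mathbf 1$.

At the equilibrium, the additional eigenvalue is $-Bd$. If $\mathcal W$ is a
center manifold of the first $d-1$ equations, then
$\mathcal W\times\R_{>0}$ is locally invariant and contains a center manifold
of \eqref{eq:skew} that is a graph over $\mathcal W$. The return map, and hence
the order of the focus, is unchanged. Let $A_\delta=(a_{ij})$ be the matrix
obtained for $\beta_j=\delta_j^2$. It is polynomial in $\delta$, and $A_*=A_0$
is rational. The upper bound $m$ for the cyclicity follows from
Section~\ref{sec:tools}. This proves both parts of Theorem~\ref{thm:lv}.

\section{Consequences for the local cyclicity problem}\label{sec:consequences}

\paragraph{1. Cyclicity and the number of coefficients.}
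For every fixed $d\ge3$, Theorem~\ref{thm:degree} gives
\[
 \liminf_{n\to\infty}\frac{M_d(n)}{d\binom{n+d}{d}}\ge(d-1)!\ge2 .
\]
In $\R^3$, twice the difference $N_3(n)-3\binom{n+3}{3}$ equals
$n^3-12n^2-7n-6$ for even $n$ and $n^3-15n^2+2n-12$ for odd $n$. Hence $M_3(n)$
exceeds the total number of coefficients for every $n\ge14$. We prove only
lower bounds for $M_d(n)$, and we do not know whether $M_d(n)=O(n^d)$ for fixed
$d$. Our construction does not improve the bounds of \cite{PQR,SST} for $d=3$
and $n\le5$, and it gives no new bound in the plane.

\paragraph{2. Competitive systems with many species.}
Theorem~\ref{thm:lv} gives $13$, $40$, $121$, $364$ and $1093$ small cycles for
$11$, $14$, $17$, $20$ and $23$ species. Since $(3^k-1)/2>(3k+4)^2$ for
$k\ge7$, the cyclicity exceeds the number $d^2$ of interaction coefficients for
every $d\ge23$. No polynomial in $d$ bounds it. By part~(a), no polynomial in
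$d$ bounds the number of focal quantities that may vanish at a focus of
\eqref{eq:lv} either.

\paragraph{3. Quadratic systems in high dimension.}
Without the Lotka--Volterra structure, each added variable can double the
number of cycles. The count $2^{d-3}$ that Llibre and Zhang \cite{LZ} obtained
at a zero-Hopf point is then attained on a two-dimensional center manifold.

\begin{proposition}\label{prop:quadratic}
For $d\ge3$, the origin of
\[
 \begin{gathered}
 \dot x=-y+xw_{d-2},\qquad \dot y=x+yw_{d-2},\\
 \dot w_1=-w_1+x^2+y^2,\qquad \dot w_j=-w_j+w_{j-1}^2\quad(2\le j\le d-2)
 \end{gathered}
\]
is a weak focus of order $2^{d-3}$, and its cyclicity among quadratic systems
is exactly $2^{d-3}$. In particular, $M_d(2)\ge2^{d-3}$.
\end{proposition}

\begin{proof}
By \eqref{eq:leading}, we have $w_j=\rho^{2^j}+O(\rho^{2^j+1})$ on the center
manifold. Since $\dot\rho=\rho w_{d-2}$ and $\dot\theta=1$, the order is
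$2^{d-3}$, and this bounds the cyclicity from above.

For the lower bound, subtract $3\delta^2$ from the right-hand side of the
equation for $w_1$, and $2\delta^{2^j}$ from that for $w_j$, $j\ge2$. Rescale
$(x,y)$ by $\delta$ and $w_j$ by $\delta^{2^j}$. The system becomes
$X_0+\varepsilon Y_0$, where $\varepsilon=\delta^{2^{d-2}}$,
$Y_0=w_{d-2}(x\partial_x+y\partial_y)$, and $X_0$ is independent of $\delta$
with first integral $r^2/2$. On the periodic orbits of $X_0$ we have
$w_1=r^2-3$ and $w_j=w_{j-1}^2-2$, and the multipliers in the level sets equal
$e^{-2\pi}$. For $r^2=3+2\cos\varphi$ with $0<\varphi<\pi$, the integral
\eqref{eq:melnikov} is $4\pi r^2\cos(2^{d-3}\varphi)$, which has $2^{d-3}$
simple zeros. The criterion of Section~\ref{sec:tools} gives that many
hyperbolic cycles, and in the original variables they tend to the origin as
$\delta\to0$.
\end{proof}

\end{document}
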